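\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\BP}{\mathbf P}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]

\begin{document}

\title[Nodal curves on Okamoto--Painlev\'e pairs]
{An elementary proof of the classification of nodal curves on Okamoto--Painlev\'e pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saito and Terajima classified the configurations of nodal curves on $S-Y$ for the
Okamoto--Painlev\'e pairs $(S,Y)$ attached to the Painlev\'e equations.
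We give a short, self-contained proof of their theorem.
A determinant and a reduction modulo $2$ exclude every configuration outside their list.
One construction, depending on a partition of $4$, realizes every configuration in the list,
and the residue theorem shows that it produces no further nodal curves.
\end{abstract}

\maketitle

\section{Introduction}

An Okamoto--Painlev\'e pair $(S,Y)$ consists of a smooth projective surface and an effective
anti-canonical divisor which has degree zero on each of its own components.
The spaces of initial conditions of the Painlev\'e equations \cite{Ok} are the complements $S-Y$
for eight types of such pairs (\cite{Sakai}, \cite{STT}).
Saito and Terajima \cite{ST} showed that the Riccati solutions correspond to the nodal curves,
that is, the smooth rational curves, on $S-Y$.
Their main theorem \cite[Theorem 3.1]{ST} determines which configurations these curves can form.

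The purpose of this paper is to prove that theorem by elementary means.
The proof in \cite{ST} bounds the configurations by Dynkin's classification of the root
sub-lattices of $E_8$ \cite{Dy}.
To realize them, it takes rational elliptic surfaces from the classification of Oguiso and Shioda
\cite{OS} and deforms them, using a vanishing theorem for a logarithmic tangent sheaf.
Nodal curves can also be located through Sakai's period map \cite[Proposition 22]{Sakai},
which goes back to Looijenga \cite{Lo}, together with the root bases and families of surfaces
that Sakai constructs type by type.
For $P_{VI}$, Inaba, Iwasaki and Saito \cite[\S 9]{IIS1} obtain the configurations from the
Riemann--Hilbert correspondence.
Recently Lazi\'c, Stenger and Xie \cite[Proposition 3.2, Corollary 3.3]{LSX} proved
negative-definiteness for all Sakai surfaces, and deduced from \cite{OS} that certain types
carry no nodal curve.

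The proof below needs no classification of sub-lattices, of elliptic surfaces or of the pairs
themselves. Nor does it use deformation theory, Weyl groups or any theorem on periods.
Several of its ingredients are known, although we prove all that we use.
The passage to a unimodular lattice of rank $8$ and the statement of Lemma \ref{lem:definite}
come from \cite[Lemma 3.1]{ST}, and the lattice techniques in Lemma \ref{lem:bound} are standard.
Blowing up the Hirzebruch surface $\F_2$ as in \S\ref{ss:model} is a familiar way to describe
moduli of rank two connections (\cite{IIS2}, \cite{DL}).
Ivanics, Stipsicz and Szab\'o (\cite{ISS1}, \cite{ISS2}) use the elliptic version of these
surfaces to determine singular fibers from residues and other polar data.
Relation (\ref{eq:residue}) is a concrete form of the vanishing of Sakai's period, and an analogue
of the Fuchs relation.
The simplification comes from letting this one relation do three things: it tells us where to find
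the required curves, it rules out an elliptic fibration, and it excludes all other curves.

The paper is arranged as follows.

In \S\ref{sec:pairs}, we recall the definitions and state the textbook facts that we need.

In \S\ref{sec:class}, we state the classification (Theorem \ref{thm:main}) and prove it.

In \S\ref{sec:nonexist}, we record its consequence for Riccati solutions, and in
\S\ref{sec:examples} we write out two configurations in coordinates.

\section{Okamoto--Painlev\'e pairs and nodal curves}\label{sec:pairs}

\subsection{Okamoto--Painlev\'e pairs}

We work over $\C$.

\begin{Definition}
Let $S$ be a smooth projective rational surface and let $Y=\sum_{i=0}^r m_iY_i\in|-K_S|$,
with irreducible components $Y_i$.
Then $(S,Y)$ is a \emph{rational Okamoto--Painlev\'e pair} if $Y\cdot Y_i=0$ for every $i$.
It is \emph{of fibered type} if $Y=f^*(\infty)$ for some elliptic fibration $f:S\to\BP^1$,
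and \emph{of non-fibered type} otherwise.
\end{Definition}

We consider only the pairs which correspond to Painlev\'e equations.
For these, the $Y_i$ are smooth rational curves of self-intersection $-2$, and their dual graph
$R(Y)$, the \emph{type} of the pair, is one of the affine Dynkin diagrams
\begin{equation}\label{eq:types}
\tilde D_r\quad(4\le r\le 8),\qquad \tilde E_r\quad(6\le r\le 8).
\end{equation}

\begin{Definition}
A \emph{nodal curve} is a curve $C\simeq\BP^1$ contained in $S-Y$; by adjunction, $C^2=-2$.
The \emph{configuration} $\Gamma(S,Y)$ is the dual graph of the set of all nodal curves.
\end{Definition}

\subsection{Standard facts}

Besides the basic theory of surfaces (adjunction, blowing up, Stein factorization),
we use the following (see \cite{BHPV}, \cite{Bo}).

\begin{enumerate}
\item[(F1)] For a smooth projective rational surface $S$, the lattice $\Pic(S)$ is unimodular
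of signature $(1,9-K_S^2)$. If $K_S^2<8$, then $S$ contains a $(-1)$-curve.

\item[(F2)] If finitely many $(-2)$-curves have a negative-definite intersection matrix,
then their dual graph is a disjoint union of Dynkin diagrams $A_l$, $D_l$, $E_l$.
The Cartan matrices of these diagrams have determinants $l+1$, $4$, $9-l$ respectively.

\item[(F3)] The Cartan matrix of $\tilde D_r$ or $\tilde E_r$ has a kernel of rank one.
Deleting a vertex with coefficient $1$ in an integral vector of this kernel leaves
$D_r$ or $E_r$ respectively.
\end{enumerate}

\section{Classification of nodal curves on $S-Y$}\label{sec:class}

\subsection{Notation and the result}

Let $(S,Y)$ be a rational Okamoto--Painlev\'e pair of one of the types (\ref{eq:types}).
Since $K_S^2=Y^2=0$, there is a $(-1)$-curve $O$ on $S$, and $Y\cdot O=1$.
Thus $O$ meets just one component of $Y$, say $Y_0$, and $m_0=1$.
By (F3), the dual graph $R'$ of $Y_1,\dots,Y_r$ is $D_r$ or $E_r$.

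The classes $Y$ and $O$ span a unimodular lattice of signature $(1,1)$.
By (F1), its orthogonal complement $\Lambda\subset\Pic(S)$ is unimodular and negative-definite
of rank $8$. It is even, because $v^2\equiv K_S\cdot v \pmod 2$. We have
\begin{equation}\label{eq:perp}
Y^\perp=\Lambda\oplus\Z Y ,
\end{equation}
and the projection $Y^\perp\to\Lambda$ preserves intersection numbers.
In particular $v^2\le0$ for $v\in Y^\perp$, with equality only for $v\in\Z Y$.

\begin{Lemma}\label{lem:definite}
If $(S,Y)$ is of non-fibered type, then any distinct nodal curves $C_1,\dots,C_l$ have a
negative-definite intersection matrix.
\end{Lemma}

\begin{proof}
The matrix is negative semi-definite by (\ref{eq:perp}).
Suppose that $Z=\sum c_jC_j$ has $Z^2=0$, where the $c_j$ are integers, not all zero.
Replacing each $c_j$ by $|c_j|$ does not decrease $Z^2$, so we may assume that $Z$ is effective.
Then $Z\sim bY$ for some $b>0$.
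The disjoint divisors $Z$ and $bY$ span a pencil without base points.
Its Stein factorization is a morphism $f:S\to\BP^1$ with connected fibers, one of which,
say $f^*(\infty)$, has the same support as $Y$.
By (F3), $f^*(\infty)=mY$, and $m$ is an integer since $m_0=1$.
By adjunction, a general fiber is an elliptic curve.

The support of $Y$ is a tree of $2$-spheres, so it has a simply connected open neighborhood $U$
on which $f$ has no zero.
There $1/f$ has divisor $mY$, and hence $1/f=u^m$ for a holomorphic function $u$ on $U$.
For small $c\ne0$, the fiber $\{1/f=c^m\}$ lies in $U$ and is the disjoint union of the
$m$ non-empty closed sets $\{u=\zeta c\}$, $\zeta^m=1$.
As it is connected, $m=1$. Thus $(S,Y)$ is of fibered type, a contradiction.
\end{proof}

We write $lA_1$ for the graph with $l$ vertices and no edges.

\begin{Theorem}[Saito--Terajima]\label{thm:main}
\leavevmode
\begin{enumerate}
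\item Let $(S,Y)$ be a rational Okamoto--Painlev\'e pair of non-fibered type, with $R(Y)$ as in
$(\ref{eq:types})$. Then $\Gamma(S,Y)$ is empty or is one of the graphs in the row $R(Y)$ of
Table \ref{tab:main}.
\item Each graph listed in Table \ref{tab:main} equals $\Gamma(S,Y)$ for some pair of non-fibered
type with the given $R(Y)$. In the first five rows the empty graph occurs as well.
\end{enumerate}
\end{Theorem}

\begin{table}[h]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|}
\hline
equation & $R(Y)$ & non-empty configurations\\ \hline
$P_{VI}$ & $\tilde D_4$ & $D_4,\ \ 4A_1,\ \ A_3,\ \ 3A_1,\ \ A_2,\ \ 2A_1,\ \ A_1$\\
$P_{V}$ & $\tilde D_5$ & $A_3,\ \ A_2,\ \ 2A_1,\ \ A_1$\\
$P_{III}^{\tilde D_6}$ & $\tilde D_6$ & $2A_1,\ \ A_1$\\
$P_{IV}$ & $\tilde E_6$ & $A_2,\ \ A_1$\\
$P_{II}$ & $\tilde E_7$ & $A_1$\\
$P_{III}^{\tilde D_7},\ P_{III}^{\tilde D_8},\ P_I$ & $\tilde D_7,\ \tilde D_8,\ \tilde E_8$ & none\\
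\hline
\end{tabular}
\medskip
\caption{Configurations of nodal curves}\label{tab:main}
\end{table}

\subsection{Restrictions on the configuration}

We write $\det\Gamma$ for the determinant of the Cartan matrix of a graph $\Gamma$.

\begin{Lemma}\label{lem:bound}
Let $(S,Y)$ be of non-fibered type and put $\Gamma=\Gamma(S,Y)$.
\begin{enumerate}
\item The number $l$ of nodal curves is at most $8-r$.
If $l=8-r$, then $\det R'\cdot\det\Gamma$ is a square.
\item There are no nodal curves $C_1,C_2,C_3$ with $C_1\cdot C_2=1$ and
$C_1\cdot C_3=C_2\cdot C_3=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We identify the curves with their projections to $\Lambda$.

(1) By Lemma \ref{lem:definite}, the curves $Y_1,\dots,Y_r$ together with any finite set of nodal
curves have a non-degenerate intersection matrix.
They are therefore linearly independent in $\Lambda$, and $r+l\le8$.
If $r+l=8$, they span a sub-lattice of finite index.
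Since $\Lambda$ is unimodular, $\det R'\cdot\det\Gamma$ is the square of this index.

(2) Suppose that such curves exist.
The diagram $R'$ contains $D_4$, say with center $Y_4$ and ends $Y_1,Y_2,Y_3$.
The $8$-dimensional space $\Lambda/2\Lambda$ carries a non-degenerate alternating form, for which
$\langle Y_3,Y_4\rangle$ and $\langle C_1,C_2\rangle$ are mutually orthogonal non-degenerate planes.
The orthogonal complement of their sum is non-degenerate of dimension $4$, so its totally isotropic
subspaces have dimension at most $2$.
It contains the pairwise orthogonal vectors
\[
Y_1+Y_3,\qquad Y_2+Y_3,\qquad C_3,
\]
which must therefore be linearly dependent modulo $2$.
Hence $2\Lambda$ contains one of
\[
C_3,\qquad Y_i+Y_j,\qquad Y_i+Y_j+C_3\qquad(1\le i<j\le3).
\]
These have squares $-2$, $-4$, $-6$.
But $\Lambda$ is even, so every square in $2\Lambda$ is divisible by $8$.
\end{proof}

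\subsection{Pairs attached to a partition of $4$}\label{ss:model}

Fix a partition $4=n_1+\dots+n_k$ and distinct points $a_1,\dots,a_k\in\C$.
Call $\mu\in\C^k$ \emph{admissible} if $\mu_i\ne0$ whenever $n_i=1$.
For such a $\mu$, define polynomials $p$ and $h$ by
\[
p(x)=\prod_{i=1}^k(x-a_i)^{n_i},\qquad
\frac{h(x)}{p(x)}=\sum_{i=1}^k\frac{\mu_i}{x-a_i}+\sum_{n_i\ge2}\frac1{(x-a_i)^{n_i}} .
\]
Then $h(a_i)\ne0$ and $\Res_{a_i}h\,dx/p=\mu_i$.
Note that for any polynomial $g$ of degree at most $3$, the residue theorem gives
\begin{equation}\label{eq:coeff}
\sum_i\Res_{a_i}\frac{g\,dx}{p}=\text{the coefficient of $x^3$ in $g$}.
\end{equation}

We view $\F_2$ as the union of the total space of $\mathcal O_{\BP^1}(2)$ and a section $\sigma$
with $\sigma^2=-2$.
The total space has coordinates $(x,y)$, and $(1/x,\,y/x^2)$ near $x=\infty$.
If $F_i$ denotes the fiber $x=a_i$, then $2\sigma+\sum n_iF_i$ is anti-canonical.
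The two curves
\[
B^\pm:\quad y=\pm h(x)-x^3
\]
cross each $F_i$ transversally, at two different points outside $\sigma$.
For each $i$ and each sign, blow up $n_i$ times in succession the point over $x=a_i$ of the proper
transform of $B^\pm$. Let $S_\mu$ be the resulting surface.
We keep the names $\sigma$, $F_i$ for the proper transforms.

Each center is a smooth point of its fiber. So the fiber of $S_\mu$ over $a_i$ is a reduced chain
\[
L_i^-,\ G^-_{i,n_i-1},\ \dots,\ G^-_{i,1},\ F_i,\ G^+_{i,1},\ \dots,\ G^+_{i,n_i-1},\ L_i^+ ,
\]
whose ends $L_i^\pm$ are $(-1)$-curves and whose other members are $(-2)$-curves.
When we blow up a point of multiplicity $m$ of an anti-canonical divisor, the exceptional curve
enters the new anti-canonical divisor with multiplicity $m-1$. Hence
\[
Y_\mu=2\sigma+\sum_{i=1}^k\Bigl(n_iF_i+\sum_{j=1}^{n_i-1}(n_i-j)(G_{i,j}^++G_{i,j}^-)\Bigr)
\in|-K_{S_\mu}| .
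\]
All components of $Y_\mu$ are $(-2)$-curves, so $(S_\mu,Y_\mu)$ is a rational Okamoto--Painlev\'e
pair by adjunction.
In its dual graph, $\sigma$ is joined to every $F_i$, and $F_i$ carries two arms of length $n_i-1$.
Thus the partitions
\[
(1,1,1,1),\quad(2,1,1),\quad(2,2),\quad(3,1),\quad(4)
\]
give the types $\tilde D_4$, $\tilde D_5$, $\tilde D_6$, $\tilde E_6$, $\tilde E_7$ respectively.

Let $C$ be an irreducible complete curve in $S_\mu-Y_\mu$.
Every component of every fiber meets $Y_\mu$, so $C$ has some degree $d>0$ over the $x$-line.
Intersecting with the fiber over $a_i$ gives $C\cdot L_i^++C\cdot L_i^-=d$.
We can therefore define $s(C)=(s_1,\dots,s_k)\in\Q^k$ by
\begin{equation}\label{eq:slope}
C\cdot L_i^\pm=\frac d2\,(1\pm s_i).
\end{equation}
We write $\mu\cdot s=\sum\mu_is_i$.

\begin{Proposition}\label{prop:model}
Let $\mu$ be admissible.
\begin{enumerate}
\item Every irreducible complete curve $C\subset S_\mu-Y_\mu$ satisfies
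\begin{equation}\label{eq:residue}
\mu\cdot s(C)=1 .
\end{equation}
\item The pair $(S_\mu,Y_\mu)$ is of non-fibered type.
\item For each $\e\in\{\pm1\}^k$ with $\mu\cdot\e=1$ there is a nodal curve $C_\e$ of degree $1$
with $s(C_\e)=\e$. For two different such vectors,
\begin{equation}\label{eq:meet}
C_\e\cdot C_{\e'}=2-\sum_{i\,:\,\e_i=\e_i'}n_i .
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Pull back $\theta=y\,dx/p$ to the normalization of $C$.
Since $\deg p=4$, the form $\theta$ is regular on $\F_2-\sigma-\bigcup F_i$, also over $x=\infty$.
So the poles of the pull-back lie over the curves $L_i^\pm$.
Along $L_i^\pm-Y_\mu$ the blow-ups provide coordinates $(x,z)$ with
\[
y=\pm h(x)-x^3+(x-a_i)^{n_i}z,\qquad L_i^\pm=\{x=a_i\}.
\]
In these coordinates $\theta$ differs from $(\pm h-x^3)\,dx/p$ by a regular form.
Put $\rho_i=\Res_{a_i}x^3dx/p$.
At a point over $L_i^\pm$ where $x-a_i$ vanishes to order $e$, the residue is $e(\pm\mu_i-\rho_i)$,
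and these orders add up to $C\cdot L_i^\pm$.
The residue theorem now gives
\[
0=\sum_{i,\pm}(C\cdot L_i^\pm)(\pm\mu_i-\rho_i)=d\Bigl(\mu\cdot s(C)-\sum_i\rho_i\Bigr),
\]
and $\sum\rho_i=1$ by (\ref{eq:coeff}).

(2) Otherwise a general fiber $C\sim Y_\mu$ of the elliptic fibration would lie in $S_\mu-Y_\mu$
and have $C\cdot L_i^+=C\cdot L_i^-=1$. Then $s(C)=0$, contrary to (\ref{eq:residue}).

(3) Let $h_\e$ be the polynomial of degree at most $3$ with
$h_\e\equiv\e_ih \pmod{(x-a_i)^{n_i}}$ for all $i$.
By (\ref{eq:coeff}), its coefficient of $x^3$ is $\mu\cdot\e=1$.
So $h_\e-x^3$ has degree at most $2$, and
\[
y=h_\e(x)-x^3
\]
is a section of $\F_2$ disjoint from $\sigma$.
Over $a_i$ it passes through all $n_i$ centers on $B^{\e_i}$ and through none on $B^{-\e_i}$.
Its proper transform $C_\e$ therefore meets $L_i^{\e_i}$ and, being a section, meets no other
component of that fiber.
Thus $C_\e$ is a nodal curve with $s(C_\e)=\e$.
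Two sections of $\mathcal O_{\BP^1}(2)$ have intersection number $2$, and each common center lowers
it by one. This gives (\ref{eq:meet}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

(1) By Lemma \ref{lem:definite}, Lemma \ref{lem:bound}(1) and (F2), the graph $\Gamma=\Gamma(S,Y)$
is a union of Dynkin diagrams with $l\le 8-r\le4$ vertices.
By Lemma \ref{lem:bound}(2), it is connected or has no edges, and it is not $A_4$.
So if $\Gamma$ is not empty, it is one of the following.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|cc|cc|cc}
\Gamma & A_1 & A_2 & 2A_1 & A_3 & 3A_1 & D_4 & 4A_1\\ \hline
\det\Gamma & 2 & 3 & 4 & 4 & 8 & 4 & 16
\end{array}
\]
The square condition of Lemma \ref{lem:bound}(1) excludes
\[
(R',\Gamma)=(D_5,3A_1),\quad(D_6,A_2),\quad(E_6,2A_1),\quad(D_7,A_1),
\]
for which $\det R'\cdot\det\Gamma=32,\ 12,\ 12,\ 8$.
The remaining cases with $l\le8-r$ are exactly those of Table \ref{tab:main}.

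\medskip

(2) Each row of Table \ref{tab:max} gives a partition, an admissible vector $\mu^0$, and the sign
vectors $\e$ with $\mu^0\cdot\e=1$.
The last column is the graph which (\ref{eq:meet}) defines on these vectors.

\begin{table}[h]
\renewcommand{\arraystretch}{1.35}
\small
\begin{tabular}{|c|c|c|l|c|}
\hline
type & partition & $\mu^0$ & sign vectors & graph\\ \hline
$\tilde D_4$ & $(1,1,1,1)$ & $(1,1,1,-2)$ &
 $({+}{+}{+}{+}),\ ({+}{-}{-}{-}),\ ({-}{+}{-}{-}),\ ({-}{-}{+}{-})$ & $D_4$\\
$\tilde D_4$ & $(1,1,1,1)$ & $\frac12(1,1,1,1)$ &
 $({-}{+}{+}{+}),\ ({+}{-}{+}{+}),\ ({+}{+}{-}{+}),\ ({+}{+}{+}{-})$ & $4A_1$\\
$\tilde D_5$ & $(2,1,1)$ & $(-1,1,1)$ & $({+}{+}{+}),\ ({-}{+}{-}),\ ({-}{-}{+})$ & $A_3$\\
$\tilde D_6$ & $(2,2)$ & $(1,0)$ & $({+}{+}),\ ({+}{-})$ & $2A_1$\\
$\tilde E_6$ & $(3,1)$ & $(0,1)$ & $({+}{+}),\ ({-}{+})$ & $A_2$\\
$\tilde E_7$ & $(4)$ & $(1)$ & $({+})$ & $A_1$\\
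\hline
\end{tabular}
\medskip
\caption{Maximal configurations}\label{tab:max}
\end{table}

Every graph that we must realize is the subgraph induced on a subset $J$, possibly empty,
of the sign vectors in a row of the required type.
So it suffices to find an admissible $\mu$ for which the nodal curves of $(S_\mu,Y_\mu)$ are exactly
the $C_\e$ with $\e\in J$.

Consider the affine space
\[
M_J=\{\mu\in\C^k\mid\mu\cdot\e=1\text{ for all }\e\in J\},
\]
which contains $\mu^0$.
If $s\in\Q^k$ satisfies $\mu\cdot s=1$ for every $\mu\in M_J$, then
\begin{equation}\label{eq:affine}
s=\sum_{\e\in J}c_\e\,\e\qquad\text{with }c_\e\in\Q,\quad\sum_{\e\in J}c_\e=1 .
\end{equation}
Indeed, every linear form vanishing on $J$ then vanishes on $s$, so $s$ lies in the span of $J$,
and pairing with $\mu^0$ gives $\sum c_\e=1$.
Hence, for each $s\in\Q^k$ not of the form (\ref{eq:affine}), the equation $\mu\cdot s=1$ defines a
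proper, possibly empty, affine subspace of $M_J$.
So does the equation $\mu_i=0$ when $n_i=1$, because $\mu^0$ is admissible.
Choose $\mu\in M_J$ outside these countably many subspaces.

By Proposition \ref{prop:model}, the pair $(S_\mu,Y_\mu)$ is of non-fibered type and contains the
curves $C_\e$, $\e\in J$.
Let $C$ be any nodal curve on it, of degree $d$.
By (\ref{eq:residue}) and the choice of $\mu$, the vector $s(C)$ has the form (\ref{eq:affine}).
By (\ref{eq:slope}), the $\Q$-divisor
\[
Z=C-d\sum_{\e\in J}c_\e C_\e
\]
is orthogonal to every $L_i^\pm$. It is also orthogonal to the components of $Y_\mu$.
Together these curves generate $\Pic(S_\mu)$, so $Z^2=0$.
By Lemma \ref{lem:definite}, $C$ must be one of the $C_\e$, $\e\in J$. \qed

\section{Absence of Riccati solutions for $P_I$, $P_{III}^{\tilde D_7}$, $P_{III}^{\tilde D_8}$}
\label{sec:nonexist}

A Riccati solution in the sense of \cite[\S 2]{ST} is a solution of the Painlev\'e system which
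moves in a family of nodal curves.
The last row of Table \ref{tab:main} therefore recovers \cite[Corollary 4.1]{ST}.

\begin{Corollary}
A rational Okamoto--Painlev\'e pair of non-fibered type with $R(Y)=\tilde E_8$, $\tilde D_7$ or
$\tilde D_8$ has no nodal curve, and the corresponding Painlev\'e equation has no Riccati solution.
\end{Corollary}

Only Lemmas \ref{lem:definite} and \ref{lem:bound}(1) are needed for this.
A nodal curve would give a sub-lattice of $\Lambda$ of rank $9$ if $r=8$, and one of rank $8$ and
determinant $8$ if $R'=D_7$.

\section{Examples of nodal curves on $S-Y$}\label{sec:examples}

\begin{Example}[$\tilde E_6$ ($P_{IV}$)]
Take $p=x^3(x-1)$ and $\mu=(0,1)$, so that $h=x^3+x-1$.
The curves $C_{++}$ and $C_{-+}$ are the proper transforms of $y=x-1$ and $y=1-x$.
On $\F_2$ these sections meet over $x=1$ and over $x=\infty$.
Only the first of these points is blown up, and we obtain the configuration $A_2$.
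\end{Example}

\begin{Example}[$\tilde D_4$ ($P_{VI}$)]
Take $p=x^4-1$ and $\mu=\frac12(1,1,1,1)$, so that $h=2x^3$.
The nodal curves are the proper transforms of the four sections
\[
y=x^3-\frac{x^4-1}{x-a},\qquad a^4=1 .
\]
The sections belonging to two roots of $p$ meet over the other two roots, at points which are
blown up. This gives the configuration $4A_1$.
\end{Example}

\end{document}
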